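\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PS}{P^{\mathrm{Sym}}_{\infty,p}}
\newcommand{\PStwo}{P^{\mathrm{Sym}}_{\infty,2}}
\newcommand{\PB}{P^{\mathrm{Sym},(1)}_{2}}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
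\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[A criterion for universality of sandpile groups]{A criterion for universality of sandpile groups and random subgraphs of expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for the cokernel of a random symmetric $p$-adic matrix, built from independent rank-one terms, to have a universal limiting distribution. The criterion involves only the matrix modulo $p$: the corank should be tight, and any two solutions of the linear system with four random sources should have overlapping supports. For odd $p$ the limit is then the distribution that Wood found for Erd\H{o}s--R\'enyi graphs. For $p=2$ the only possible limits are mixtures of Wood's distribution and the one that Fulman, Kaplan, Singhal and Warnaar conjectured for random bipartite graphs. The proof does not compute any moment of the given matrix. As an application, we find the limiting distribution of the Sylow $p$-subgroup of the sandpile group of the giant component for bond percolation on good expanders of large girth, whose degree may be a large constant. This includes the Ramanujan graphs of Lubotzky, Phillips and Sarnak, and it contains the bipartite conjecture, including the case $p=2$.
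\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two questions motivate this paper. Which random graphs have sandpile groups with the same limiting distribution as Erd\H{o}s--R\'enyi graphs? And which exceptional distributions can take its place at the prime $2$? We answer the second question, and give a general sufficient condition for the first, for models with independent edges on an arbitrary host graph. We first fix notation and review what is known.

\subsection{The sandpile group of a graph}

For an edge $e$ of a graph $\Gamma$, let $v_e$ be its incidence vector, with entries $1$ and $-1$ at the two ends of $e$. The \emph{Laplacian} of $\Gamma$ is $\sum_e v_ev_e^T$. If $\Gamma$ is connected, then deleting the row and column of one vertex gives the \emph{reduced Laplacian}, whose cokernel is the \emph{sandpile group} $S_\Gamma$. We write $(S_\Gamma)_p$ for its Sylow $p$-subgroup.

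For $0<u<1$, let $\Gamma_u$ be the random subgraph in which each edge of the \emph{host} $\Gamma$ is kept independently with probability $u$. Let $\Gamma_u^*$ be its largest component, with ties broken arbitrarily.

\subsection{Distributions of finite abelian $p$-groups}

We use the notation of \cite{FKSW}. A partition $\la$ has $l(\la)$ parts, of which $m_i(\la)$ equal $i$. Its conjugate is $\la'$, and $n(\la)=\sum_i(i-1)\la_i$. Put $G_\la=\bigoplus_i\Z/p^{\la_i}\Z$, $q=1/p$ and $(x;q)_k=\prod_{i=0}^{k-1}(1-xq^i)$. The two distributions that concern us are
\[
\PS(\la)=\frac{q^{n(\la)+|\la|}(q;q^2)_\infty}{\prod_{i\geq1}(q^2;q^2)_{\lfloor m_i(\la)/2\rfloor}}
\qquad\text{and}\qquad
\PB(\la)=2^{l(\la)-1}\PStwo(\la).
\]
The first is the limiting distribution of the cokernel of a Haar random symmetric matrix over $\Z_p$ \cite{CKLPW}. The second is the average of the two distributions
\[
P^{\pm}(\la)=\big(1\pm(-1)^{l(\la)}\big)\PB(\la).
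\]

\subsection{Sylow $p$-subgroups of sandpile groups of random graphs}

Wood \cite{Wood} proved that $(S_{\Gamma_u})_p$ converges in distribution to $\PS$ when the host is a complete graph. Jung, Lee and Yu \cite{JLY} showed that this persists for edge probabilities down to the order $(\log n)/n$. M\'esz\'aros \cite{Mes} obtained the same limit for random $d$-regular graphs, except that $P^-$ appears when $d$ is even and $p=2$. For complete bipartite hosts, Fulman, Kaplan, Singhal and Warnaar made the following conjecture. Its odd part goes back to \cite{BDK}.

\begin{conj}[{\cite[Conjecture 1.3]{FKSW}}]\label{conj}
Let $\Gamma$ be the complete bipartite graph with sides of sizes $n$ and $\lceil\alpha n\rceil$, where $1/p<\alpha\leq1$. Then $(S_{\Gamma_u})_p$ converges in distribution to $\PS$ if $p$ is odd, and to $\PB$ if $p=2$.
\end{conj}

The restriction $\alpha>1/p$ is necessary by work of Koplewitz \cite{Kop}. Singhal \cite{Sin} proved the conjecture for odd $p$. For $p=2$ he found the distribution of the rank and left the distribution of the group open.

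These results rest on computing the expected number of surjections onto each fixed group with an error $o(1)$. The random graphs involved are invariant under all permutations of the vertices, or of each side. We are not aware of a comparable published result for random subgraphs of a fixed family of hosts of bounded degree.

\subsection{A criterion for universality}

Fix a prime $p$ and $0<\eps<1$. A random element of $\Z_p$ or $\Z/p^m\Z$ is \emph{$\eps$-balanced} if each residue class modulo $p$ has probability at most $1-\eps$. A \emph{rank-one model} is a random matrix
\[
H=A+\sum_{i\in I}t_iv_iv_i^T\in\Sym_N(\Z_p),
\]
together with a probability measure $\pi$ on the finite set $I$ of \emph{sites}. Here $A\in\Sym_N(\Z_p)$ and $v_i\in\Z_p^N$ are deterministic, and the $t_i$ are independent and $\eps$-balanced. Examples include the reduced Laplacian of $\Gamma_u$ for any host, symmetric matrices with independent entries on and above the diagonal (for $p$ odd), and any fixed symmetric matrix plus a random diagonal.

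We consider sequences of models, in which everything except $p$ and $\eps$ depends on an index $n\to\infty$. We always assume that
\begin{equation}\label{distinct}
(\pi\otimes\pi)\{(i,j):v_i\equiv v_j\bmod p\}\to0.
\end{equation}
Ranks, coranks and kernels are taken modulo $p$. For $\phi\in\F_p^N$ and $y=(y_1,\dots,y_4)\in I^4$, define
\[
\supp\phi=\{i\in I:v_i^T\phi\neq0\},\qquad
\HH(y)=\big\{\phi\in\F_p^N:H\phi\in\operatorname{span}_{\F_p}(v_{y_1},\dots,v_{y_4})\big\}.
\]
For a Laplacian, $\HH(y)$ consists of the mod $p$ voltages with sources across four given edges, and $\supp\phi$ is the set of edges along which $\phi$ changes. Below, $y$ has law $\pi^{\otimes4}$ and is independent of $H$. Our hypotheses are as follows.

\begin{itemize}
\item[(T)] \emph{Tightness}: $\lim_{r\to\infty}\limsup_{n}\P(\corank H>r)=0$.
\item[(O)] \emph{Overlap}: there is $c>0$ such that, with probability tending to $1$, all nonzero $\phi,\psi\in\HH(y)$ satisfy $\pi(\supp\phi\cap\supp\psi)\geq c$. The case $\phi=\psi$ is included.
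\end{itemize}

\begin{thm}\label{main}
Suppose that a sequence of rank-one models satisfies \textup{(T)} and \textup{(O)}.
\begin{enumerate}
\item If $p$ is odd, then $\P(\cok H\cong G_\la)\to\PS(\la)$ for every $\la$.
\item If $p=2$, then there are $\theta_n\in[0,1]$ such that, for every $\la$,
\[
\P(\cok H\cong G_\la)=\theta_n\PB(\la)+(1-\theta_n)\PStwo(\la)+o(1).
\]
One can take $\theta_n=1$ if there is $w\in\F_2^N$ with $Aw=\diag(A)$ and $v_i^Tw=1$ for all $i$. One can take $\theta_n=0$ if there is $c'>0$, independent of $n$, such that $\pi\{i:v_i^Tw=0\}\geq c'$ for every $w\in\F_2^N$.
\end{enumerate}
\end{thm}

Here $\diag(A)$ is the vector of diagonal entries. For a Laplacian, a vector $w$ as in the case $\theta_n=1$ is a bipartition of the host. So the distribution in Conjecture~\ref{conj} is the only exception to Wood's distribution in this setting, up to mixtures.

Condition (T) is necessary for the conclusion. Condition (O) cannot be omitted, as the block sum of two independent models shows. Both conditions follow from one estimate of fixed accuracy.

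\begin{cor}\label{flat}
Suppose that, with probability tending to $1$, every nonzero $\phi\in\HH(y)$ satisfies
\[
\big|\pi(\supp\phi)-(1-1/p)\big|\leq\eps/16.
\]
Then \textup{(T)} and \textup{(O)} hold, and hence so do the conclusions of Theorem~\ref{main}.
\end{cor}

This estimate can be proved by a union bound that loses a factor $e^{\delta N}$. That tolerance is what allows us to treat hosts of bounded degree.

\subsection{Random subgraphs of expanders}

We call a simple graph a \emph{$K$-expander} if it is of one of the following two types.
\begin{enumerate}
\item[(i)] It is $d$-regular, and all adjacency eigenvalues except the largest have absolute value at most $d/\sqrt K$.
\item[(ii)] It is bipartite, with degree $d_i$ on the side $V_i$, and all singular values of its biadjacency matrix except the largest are at most $\sqrt{d_1d_2/K}$.
\end{enumerate}
Its \emph{ratio} is $1$ in type (i), and $\min_i|V_i|/\max_i|V_i|$ in type (ii).

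\begin{thm}\label{expanders}
Let $p$ be a prime, $0<u<1$ and $1/p<\alpha\leq1$. There is a constant $C_0=C_0(p,u,\alpha)$ with the following property. Let $\Gamma$ run through a sequence of $K$-expanders of one type, with $n\to\infty$ vertices, ratio at least $\alpha$ and maximum degree $d$. The parameters $d$ and $K$ may depend on $n$. Suppose that
\[
d\geq C_0,\qquad K\geq C_0\log d,\qquad \operatorname{girth}(\Gamma)\geq C_0\frac{\log n}{K}.
\]
Then, for every partition $\la$,
\[
\lim_{n\to\infty}\P\big((S_{\Gamma_u^*})_p\cong G_\la\big)=
\begin{cases}
\PB(\la)&\text{if $p=2$ and the type is \textup{(ii)}},\\
\PS(\la)&\text{otherwise}.
\end{cases}
\]
\end{thm}

A complete bipartite graph is a $K$-expander for every $K$, and its random subgraph is connected with probability tending to $1$. This gives the first consequence.

\begin{cor}
Conjecture~\ref{conj} holds for all primes.
\end{cor}

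At the other extreme, let $\ell\neq\ell'$ be primes congruent to $1$ modulo $4$, with $\ell'$ large. The Ramanujan graph $X^{\ell,\ell'}$ of \cite{LPS} has degree $d=\ell+1$ and fewer than $\ell'^3$ vertices. It is a $(d/4)$-expander of girth at least $2\log_\ell\ell'$, and it is bipartite exactly when $(\frac{\ell}{\ell'})=-1$.

\begin{cor}
Fix $p$, $u$ and a sufficiently large $\ell$. Let $\Gamma=X^{\ell,\ell'}$, where $\ell'\to\infty$ with $(\frac{\ell}{\ell'})$ fixed. Then $(S_{\Gamma_u^*})_p$ converges in distribution to $\PB$ if $p=2$ and $(\frac{\ell}{\ell'})=-1$, and to $\PS$ otherwise.
\end{cor}

Some restriction on short cycles is natural in bounded degree, since a $k$-cycle attached to the rest of a graph by one edge contributes a summand $\Z/k\Z$. Our arguments do not reach small degrees in Theorem~\ref{expanders}. They also give no useful rate of convergence, and we do not consider the duality pairing.

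\subsection{The method}

Resampling a few of the $t_i$ does not change the law of $H$. After resampling, the cokernel is that of a matrix of bounded size whose off-diagonal entries are values of the Green function $v_x^TH^{-1}v_y$. We show that (T) and (O) force resampling to make the Green function quasirandom. By stationarity, it must have been quasirandom to begin with. The small matrix therefore has uniform off-diagonal entries, and its cokernel depends asymptotically only on parities.

This plan is loosely analogous to the use of Dyson Brownian motion for real matrices \cite{ESY}. Other approaches to cokernels that avoid moments expose the rows and columns of a matrix with independent entries \cite{Maples,Shen}; see also \cite{Lvov}. Jang, Kaplan, Lee and Yu \cite{JKLY} have studied a mod $p$ criterion of a different kind, for nonsymmetric Haar matrices with prescribed zeros. We borrow the pinning lemma from \cite{Mon,RT}, which was applied to ranks of sparse matrices in \cite{CEGHR}, and the four-cycle test for quasirandomness from \cite{CGW}. The role of the vertices whose degree is divisible by $p$ is taken from \cite{Kop,Sin}.

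\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects the tools we need. In Section~\ref{sec:criterion} we prove Theorem~\ref{main} and Corollary~\ref{flat}, and in Section~\ref{sec:exp} we prove Theorem~\ref{expanders}. The proofs of two auxiliary lemmas are postponed to Section~\ref{sec:tech}.

\section{Preliminary material}\label{sec:prelim}

\subsection{Rank-one perturbations}

Throughout, \emph{invertible} means invertible over $\Z_p$, or equivalently modulo $p$.

\begin{lemma}\label{down}
Let $H\in\Sym_N(\Z_p)$, $v\in\Z_p^N$ and $s\in\Z_p^\times$. If $v^T\phi\neq0$ for some $\phi\in\ker H$, then $\corank(H+svv^T)=\corank H-1$.
\end{lemma}

\begin{proof}
Modulo $p$, the vector $v$ is not in the image of $H$. So $(H+svv^T)\psi=0$ if and only if $v^T\psi=0$ and $H\psi=0$.
\end{proof}

For a list $X=((x_a,s_a))_{a=1}^k$ in $I\times\Z_p^\times$, put $H^X=H+\sum_as_av_{x_a}v_{x_a}^T$. If $H$ is invertible, define
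\[
g(x,y)=v_x^TH^{-1}v_y,\qquad
M_X=\big(g(x_a,x_b)+\delta_{ab}s_a^{-1}\big)_{a,b=1}^k,\qquad
g_y=\big(g(x_a,y)\big)_{a=1}^k.
\]
We write $M[B]$ for the principal submatrix of $M$ indexed by $B$.

\begin{lemma}\label{schur}
Suppose that $H$ is invertible. Then $\cok H^X\cong\cok M_X$. If $H^X$ is also invertible, then its Green function is
\[
g^X(y,z)=g(y,z)-g_y^TM_X^{-1}g_z,
\]
and $\corank H^{X\setminus B}=\corank M_X^{-1}[B]$ for every sublist $B$ of $X$.
\end{lemma}

\begin{proof}
Let $V$ have columns $v_{x_a}$, and let $S$ be the diagonal matrix of the $s_a$. The two Schur complements of $\left(\begin{smallmatrix}H&V\\V^T&-S^{-1}\end{smallmatrix}\right)$ are $H^X$ and $-M_X$. This gives the isomorphism. The formula for $g^X$ is the Woodbury identity. Finally, modulo $p$, multiplication by $M_X$ maps the kernel of $M_X[X\setminus B]=M_{X\setminus B}$, extended by zero, bijectively to the kernel of $M_X^{-1}[B]$.
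\end{proof}

For $p=2$ and $H$ invertible, put $w=H^{-1}\diag(H)\in\F_2^N$. Since $\xi^TH\xi\equiv\xi^T\diag(H)$ for every $\xi$, taking $\xi=H^{-1}v_x$ gives
\begin{equation}\label{char}
g(x,x)\equiv v_x^Tw\pmod2.
\end{equation}

\subsection{The pinning lemma}

Let $R$ be a finite set, $g:I\times I\to R$ a function, and $C\subseteq I$ a set of positive measure. Let $z$ have law $\pi(\cdot\mid C)$. We write $\Delta(C;x_1,\dots,x_k)$ for the total variation distance between the law of $(g(z,x_a))_{a=1}^k$ and the product of its marginals. This quantity does not increase when some of the $x_a$ are omitted.

\begin{lemma}\label{pin}
Given $R$, $k$ and $\delta>0$, there is $L$ with the following property. For every $(I,\pi)$ and $g$, there is a partition of $I$ into at most $L$ cells such that
\[
\E\,\Delta(C;x_1,\dots,x_k)\leq\delta.
\]
Here the $x_a$ are independent with law $\pi$, and $C$ is the cell of a further independent sample from $\pi$.
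\end{lemma}

The short proof is given in Section~\ref{sec:tech}.

\subsection{Matrices with a prescribed diagonal}

The \emph{reduction modulo $p^m$} of a distribution on partitions is the law of $G_\la/p^mG_\la$.

\begin{lemma}\label{diagonal}
Fix $m\geq1$. Let $M$ be a symmetric $k\times k$ matrix over $\Z/p^m\Z$ with a deterministic diagonal and independent uniform entries above the diagonal. As $k\to\infty$, uniformly in the diagonal, the law of $\cok M$ is within $o(1)$ in total variation of the reduction modulo $p^m$ of
\begin{enumerate}
\item $\PS$, if $p$ is odd, or if $p=2$ and some diagonal entry is odd;
\item $P^+$ for even $k$ and $P^-$ for odd $k$, if $p=2$ and all diagonal entries are even.
\end{enumerate}
\end{lemma}

This is also proved in Section~\ref{sec:tech}. It is the only place where moments are used.

\section{Proof of the criterion}\label{sec:criterion}

We assume (T) and (O) until Section~\ref{sec:flat}. A \emph{state} is a value of $(t_i)_{i\in I}$, and conditioning on $H$ means conditioning on the state.

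\subsection{The resampling process}

In one \emph{step}, choose $i$ according to $\pi$, draw an independent copy $t_i'$ of $t_i$, and replace $t_i$ by $t_i'$ if $t_i'\not\equiv t_i\bmod p$. Given the state and $i$, the replacement occurs with probability at least $\eps$. A step is reversible with respect to the law of $(t_i)$.

Perform steps at the times of a Poisson process of rate $1$. Let $H(\tau)$ be the resulting stationary process, with $H(0)=H$. Its transition operators $P_\tau$ are self-adjoint, so every bounded real function $f$ satisfies
\begin{equation}\label{positive}
\E\big[f(H)f(H(T))\big]=\|P_{T/2}f\|_2^2\geq\big(\E f(H)\big)^2.
\end{equation}
The process visits a set $\BB$ of states during $[0,T]$ with probability at most $(T+1)\P(\BB)$.

We also use a static description. Given $H$, draw a Poisson number, of mean $T$, of independent sites $x$ from $\pi$. For each draw take an independent copy $t_x'$, and keep the pair $(x,t_x'-t_x)$ if its second entry is a unit. The kept pairs form a Poisson process $X$ on $I\times\Z_p^\times$. The $I$-marginal of its intensity lies between $\eps T\pi$ and $T\pi$.

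By \eqref{distinct}, we have $\sum_i\pi(i)^2\to0$. So for bounded $T$ the probability that a site is drawn twice tends to $0$. Hence $H(T)$ and $H^X$ can be coupled to agree with probability $1-o(1)$, uniformly in the initial state.

\begin{lemma}\label{hit}
For every $\delta>0$ there is an integer $T_1$ such that, for large $n$, with probability at least $1-\delta$ the matrix $H(\tau)$ is invertible for some integer $0\leq\tau\leq T_1$.
\end{lemma}

\begin{proof}
Let $\BB$ be the set of states with a nonzero kernel vector whose support has measure less than $c$. Since $\ker H\subseteq\HH(y)$, condition (O) gives $\P(\BB)\to0$. From a state outside $\BB$ of positive corank, a step lowers the corank with probability at least $\eps c$, by Lemma~\ref{down}.

By (T), choose $r$ with $\P(\corank H>r)\leq\delta/8$ for large $n$. Start from any state of corank at most $r$. With probability at least $a=e^{-1}(\eps c)^r/r!$, the process either visits $\BB$ during the next unit of time or is invertible at the end of it. Call this a success.

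By Markov's inequality, with probability at least $1-\delta/4$ the corank is at most $r$ at no fewer than half of the times $0,\dots,T_1-1$. The probability that this happens without any success is at most $(1-a)^{T_1/2}$. Choose $T_1$ to make this less than $\delta/2$. Since $\BB$ is visited during $[0,T_1]$ with probability $o(1)$, the lemma follows.
\end{proof}

For $O\subseteq I$, let $X_O$ be the list of points of $X$ whose site lies in $O$. The next lemma is the main use of tightness.

\begin{lemma}\label{rank}
Let $b,\delta>0$ and $\rho\in\mathbb N$. For all sufficiently large $T$ the following holds when $n$ is large. If $O\subseteq I$ is a random set that is conditionally independent of $X$ given $H$, then
\[
\P\big(H,H^X\text{ invertible},\ \pi(O)\geq b,\ \rank M_X^{-1}[X_O]<\rho\big)\leq\delta.
\]
\end{lemma}

\begin{proof}
Choose $r$ with $\P(\corank H>r)\leq\delta/3$ for large $n$. Then $\P(\corank H^X>r)\leq\delta/3+o(1)$.

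Condition on $H$ and on $O$ with $\pi(O)\geq b$. The length $Z$ of $X_O$ is Poisson with mean at least $\eps bT$. Let $B$ consist of $\min(Z,\rho+r)$ uniformly chosen points of $X_O$. The total variation distance between the laws of $X\setminus B$ and $X$ is at most the distance between the laws of $\max(Z-\rho-r,0)$ and $Z$. For large $T$, this distance and $\P(Z<\rho+r)$ are both at most $\delta/4$.

On the event in the lemma, if $Z\geq\rho+r$, then Lemma~\ref{schur} gives
\[
\corank H^{X\setminus B}=\corank M_X^{-1}[B]>(\rho+r)-\rho=r.
\]
So that event has probability at most $\delta/3+\delta/2+o(1)$.
\end{proof}

\subsection{Quasirandomness of the Green function}

Fix $m\geq1$, and regard $g$ as taking values in $\Z/p^m\Z$. For a nontrivial character $\chi$ of this group, define
\[
Q_\chi(H)=\E_{y,y'}\Big|\E_z\,\chi\big(g(y,z)-g(y',z)\big)\Big|^2
\]
if $H$ is invertible, and $Q_\chi(H)=0$ otherwise. Here $y,y',z$ are independent sites with law $\pi$.

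\begin{prop}\label{quasi}
For every nontrivial $\chi$, we have $\E\,Q_\chi(H)\to0$.
\end{prop}

\begin{proof}
Write $Q=Q_\chi$. By \eqref{positive},
\[
\big(\E\,Q(H)\big)^2\leq\E\big[\mathbf1_{\{H\text{ invertible}\}}Q(H^X)\big]+o(1)
\]
for every fixed $T$. Given $\delta>0$, we will choose $T$ so that the right side is at most $11\delta+o(1)$.

Put $\beta=c/8$. If $a$ is a unit, then the kernel of $\xi\mapsto\chi(a\xi)$ lies in $p\Z/p^m\Z$. Hence there is $\beta'>0$ such that $|\E\chi(a\xi)|\leq1-\beta'$ for every unit $a$ and every $\beta$-balanced $\xi$. Choose, in this order:
\begin{itemize}
\item $j$ with $(1-\beta')^j\leq\delta$;
\item $\rho$ with $(1+\rho p)^j(1-\beta)^\rho\leq\delta$;
\item $T$ as in Lemma~\ref{rank}, with $b=c/4$;
\item $k$ such that a Poisson variable of mean $T$ exceeds $k$ with probability at most $\delta$;
\item $L$ as in Lemma~\ref{pin}, for $\Z/p^m\Z$, $k+2$ and $\delta$.
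\end{itemize}
None of these depends on $n$.

For each invertible $H$, fix a partition of $I$ given by Lemma~\ref{pin}. Let $C$ and $C'$ be the cells of $y$ and $z$. The sites of $X$ form a sublist of a Poisson number of independent samples from $\pi$. Therefore, given $H$,
\begin{equation}\label{errors}
\E\,\Delta(C;X)\leq2\delta,\qquad \E\,\Delta(C';X,y,y')\leq2\delta.
\end{equation}

\smallskip
\emph{Step 1: any two heavy cells have many balanced sites in common.}
Call a cell \emph{heavy} if its measure is at least $\delta/L$. The other cells have total measure at most $\delta$. For a cell $D$, let $\Omega(D)$ be the set of sites $x$ such that $g(\xi,x)$ is $\beta$-balanced when $\xi$ has law $\pi(\cdot\mid D)$. We claim that, for all invertible $H$ outside a set of probability $o(1)$,
\begin{equation}\label{common}
\pi\big(\Omega(D)\cap\Omega(D')\big)\geq c/4\qquad\text{for all heavy cells $D,D'$.}
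\end{equation}

Call $(y_1,\dots,y_4)$ \emph{bad} if $v_{y_1}\equiv v_{y_2}$, or $v_{y_3}\equiv v_{y_4}$, or the inequality in (O) fails for this quadruple. By (O), \eqref{distinct} and Markov's inequality, outside a set of states of probability $o(1)$ the bad quadruples have measure less than $\frac12(\delta/L)^4$.

Draw $y_1,y_2$ from $D$ and $y_3,y_4$ from $D'$, all independently. Modulo $p$, put
\[
\phi=H^{-1}(v_{y_1}-v_{y_2}),\qquad \psi=H^{-1}(v_{y_3}-v_{y_4}).
\]
The quadruple is bad with probability less than $1/2$, so $\E\,\pi(\supp\phi\cap\supp\psi)\geq c/2$. On the other hand, a site $x\notin\Omega(D)$ satisfies $g(y_1,x)\not\equiv g(y_2,x)\bmod p$ with probability at most $2\beta$. The same holds for $D'$ and $y_3,y_4$. Thus $c/2\leq\pi(\Omega(D)\cap\Omega(D'))+2\beta$, which proves \eqref{common}.

\smallskip
\emph{Step 2: averaging over $z$.}
Suppose that $H$ and $H^X$ are invertible, and put $h=M_X^{-1}(g_y-g_{y'})$. By Lemma~\ref{schur},
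\[
g^X(y,z)-g^X(y',z)=g(z,y)-g(z,y')-\sum_ah_a\,g(z,x_a).
\]
Let $J$ be the number of indices $a$ such that $x_a\in\Omega(C')$ and $h_a$ is a unit. Average over $z$ in the cell $C'$, and replace the joint law of the values of $g$ on the right by the product of its marginals. This gives
\begin{equation}\label{Qbound}
Q(H^X)\leq\E_{y,y',C'}\big[(1-\beta')^J+2\Delta(C';X,y,y')\big].
\end{equation}

\smallskip
\emph{Step 3: $J$ is usually large.}
Put $O=\Omega(C)\cap\Omega(C')$. Given $H$, this set is independent of $X$. Apply \eqref{common} and Lemma~\ref{rank}. Outside an event of probability $3\delta+o(1)$, whenever $H$ and $H^X$ are invertible, $M_X^{-1}$ has an invertible $\rho\times\rho$ submatrix whose rows and columns are indexed by points of $X_O$. Condition on $H,X,C,C',y'$ and fix such a submatrix. The site $y$ still has law $\pi(\cdot\mid C)$.

Suppose first that the coordinates of $g_y$ were independent. Fix those outside the $\rho$ chosen columns. Modulo $p$, the entries of $h$ in the $\rho$ chosen rows are then an injective function of $\rho$ independent $\beta$-balanced variables. So they take any given value with probability at most $(1-\beta)^\rho$. At most $(1+\rho p)^j$ vectors in $\F_p^\rho$ have fewer than $j$ nonzero entries. Hence $J<j$ would have probability at most $\delta$.

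Passing to the true law of $g_y$ costs $\Delta(C;X)$. By \eqref{errors},
\[
\P(H,H^X\text{ invertible},\ J<j)\leq6\delta+o(1).
\]
Inserting this and \eqref{errors} into \eqref{Qbound} gives the bound $\delta+6\delta+4\delta+o(1)$.
\end{proof}

\subsection{The limiting distribution}

\begin{prop}\label{quenched}
Fix $m$ and $\delta>0$. For every sufficiently large $T_2$ and every $T_3\geq T_2$, there is $\eta>0$ with the following property. Let $H$ be an invertible state with $Q_\chi(H)\leq\eta$ for all nontrivial $\chi$, and let $T_2\leq T\leq T_3$. Then, given $H$, the law of $\cok(H^X)\otimes\Z/p^m\Z$ is within $\delta$ in total variation of the reduction modulo $p^m$ of
\[
\PS\quad\text{if $p$ is odd},\qquad e^{-\Lambda}\PB+(1-e^{-\Lambda})\PStwo\quad\text{if $p=2$}.
\]
Here $\Lambda$ is the expected number of points $(x,s)$ of $X$ with $g(x,x)$ even.
\end{prop}

\begin{proof}
By Lemma~\ref{schur} we may replace $H^X$ by $M_X$. Condition on $X$ having $k$ points. These points are independent, and the law of each site has density at most $1/\eps$ with respect to $\pi$.

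For functions $f_1,f_2$ on $I$ bounded by $1/\eps$, two applications of the Cauchy--Schwarz inequality give
\[
\big|\E_{x,x'}f_1(x)f_2(x')\chi(g(x,x'))\big|\leq\eps^{-2}Q_\chi(H)^{1/4}.
\]
Consider a character of $\Sym_k(\Z/p^m\Z)$ that is nontrivial on an off-diagonal entry $(a,b)$. Fix all points except the $a$th and the $b$th, and apply this inequality. We find that the mean of the character at $M_X$ has absolute value at most $\eps^{-2}\eta^{1/4}$. By Fourier inversion, up to a total variation error $O_{k,p^m}(\eps^{-2}\eta^{1/4})$, the entries of $M_X$ above the diagonal are uniform, independent, and independent of the diagonal.

The number $k$ is Poisson with mean between $\eps T_2$ and $T_3$. By taking $T_2$ large and then $\eta$ small, we may therefore apply Lemma~\ref{diagonal} with total error at most $\delta/2$. This settles odd $p$.

For $p=2$, the diagonal entry $g(x,x)+s^{-1}$ is odd exactly when $g(x,x)$ is even. The numbers of odd and even diagonal entries are independent Poisson variables, of means $\Lambda$ and $\Lambda'$, where $\Lambda+\Lambda'\geq\eps T_2$. There is no odd entry with probability $e^{-\Lambda}$. The parts of this event on which $k$ is even and odd have probabilities that differ by $e^{-\Lambda-2\Lambda'}\leq e^{-\eps T_2}$. Since $\PB=\frac12(P^++P^-)$, the result follows.
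\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $m$ and $\delta>0$. Take $T_1$ from Lemma~\ref{hit}. Take $T_2$ and $\eta$ from Proposition~\ref{quenched}, with $T_3=T_1+T_2$. Let $\sigma$ be the first integer time at which the process is invertible. By Lemma~\ref{hit}, Proposition~\ref{quasi} and stationarity, with probability at least $1-\delta-o(1)$ we have $\sigma\leq T_1$ and $Q_\chi(H(\sigma))\leq\eta$ for all nontrivial $\chi$.

Apply the Markov property at time $\sigma$, and Proposition~\ref{quenched} with $T=T_3-\sigma$. The matrix $H(T_3)$ has the same law as $H$. So the law of $\cok(H)\otimes\Z/p^m\Z$ is within $2\delta+o(1)$ of the reduction of $\PS$ if $p$ is odd. If $p=2$, it is equally close to the reduction of some mixture of $\PB$ and $\PStwo$.

Now $\delta$ and $m$ are arbitrary. For $m>\la_1$, we have $\cok(H)\otimes\Z/p^m\Z\cong G_\la$ if and only if $\cok H\cong G_\la$. For $p=2$ the weight of the mixture is determined by the mass of the trivial group, so it can be chosen independently of $m$. This proves (1) and the first assertion of (2).

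Suppose that $Aw=\diag(A)$ and $v_i^Tw=1$ for all $i$. Then $Hw=\diag(H)$ modulo $2$ in every state. By \eqref{char}, $g(x,x)$ is always odd. So $\Lambda=0$, and we can take $\theta_n=1$.

Under the other condition in (2), equation \eqref{char} gives $\Lambda\geq\eps c'T_2$. Since $T_2$ may be arbitrarily large, we can take $\theta_n=0$.
\end{proof}

\subsection{An estimate of fixed accuracy suffices}\label{sec:flat}

\begin{proof}[Proof of Corollary~\ref{flat}]
For odd $p$, each nonzero element of $\HH(y)$ has support of measure greater than $3/5$, which gives (O). For $p=2$ and distinct nonzero $\phi,\psi$,
\[
2\pi(\supp\phi\cap\supp\psi)=\pi(\supp\phi)+\pi(\supp\psi)-\pi(\supp(\phi+\psi))\geq\tfrac12-\tfrac3{16},
\]
and again (O) holds.

To prove (T), let $\BB$ be the set of states with a nonzero kernel vector that violates the estimate. Then $\P(\BB)\to0$. Take a state outside $\BB$ of corank $r\geq1$, and let $U$ be the union of the supports of its kernel vectors. Averaging $\pi(\supp\phi)$ over the nonzero kernel vectors gives
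\[
\pi(U)\frac{1-1/p}{1-p^{-r}}\geq1-\frac1p-\frac\eps{16}.
\]
Hence $\pi(U)\geq1-\eps/8-p^{-r}$, which is at least $1-\eps/4$ for $r\geq r_0(\eps)$. By Lemma~\ref{down}, one step from such a state lowers the corank with probability at least $\eps/2$, and raises it with probability at most $\eps/4$.

A step changes the corank by at most one. By reversibility, in the stationary chain the transitions $r\to r+1$ and $r+1\to r$ are equally likely. Summing over all levels from $r\geq r_0$ upwards gives
\[
\frac\eps2\big(\P(\corank H\geq r+1)-\P(\BB)\big)\leq\frac\eps4\P(\corank H\geq r)+\P(\BB).
\]
Therefore $\limsup_n\P(\corank H\geq r)\leq2^{r_0-r}$.
\end{proof}

\section{Random subgraphs of expanders}\label{sec:exp}

Let $\Gamma=(V,E)$ be as in Theorem~\ref{expanders}. Constants depend only on $p,u,\alpha$ and on any parameters named in a statement. The constant $C_0$ is chosen last, so we may assume that $d$ and $K$ are as large as we need. \emph{With high probability} means with probability tending to $1$ as $n\to\infty$.

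\subsection{Consequences of expansion}

In type (i) put $V_1=V_2=V$, and count each edge in both directions. In both types we call $V_1$ and $V_2$ \emph{opposite sides}. Each side has at least $\alpha n/2$ vertices, and each degree is at least $\alpha d$. Write $\NN(S)$ for the set of vertices with a neighbour in $S$.

Let $S\subseteq V_i$ have density $\sigma$ in $V_i$. For $x$ uniform in the opposite side, the fraction of the neighbours of $x$ that lie in $S$ has mean $\sigma$. By the spectral hypothesis, its variance is at most $\sigma/K$. This has three consequences.

\begin{itemize}
\item[(E1)] If $\sigma\geq\delta$, then all but a fraction $4/(K\delta)$ of the opposite side have at least $\delta\alpha d/2$ neighbours in $S$.
\item[(E2)] If $S_1\subseteq V_1$ and $S_2\subseteq V_2$ have densities $\sigma_1$ and $\sigma_2$, then the fraction of edges going from $S_1$ to $S_2$ is within $K^{-1/2}$ of $\sigma_1\sigma_2$.
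\item[(E3)] Every $S\subseteq V$ satisfies $|\NN(S)|\geq\frac\alpha4\min(n,K|S|)$.
\end{itemize}
The first follows from Chebyshev's inequality and the second from Cauchy--Schwarz. For the third, the second moment method shows that a set of density $\sigma$ in one side is adjacent to a fraction at least $\frac12\min(1,K\sigma)$ of the opposite side. Apply this to the larger of $S\cap V_1$ and $S\cap V_2$.

Let $t_e$ be the indicator that $e$ is kept. By Fourier inversion, there is $\varrho=\varrho(p,u)<1$ such that
\begin{equation}\label{LO}
\P\Big(\sum_ea_et_e=b\Big)\leq\frac1p+\varrho^{k}
\end{equation}
for every $b\in\F_p$, whenever at least $k$ of the coefficients $a_e\in\F_p$ are nonzero.

\subsection{Almost harmonic functions}

A function $\phi:V\to\F_p$ is \emph{harmonic at $x$} if
\[
\sum_{y\sim x}t_{xy}(\phi(x)-\phi(y))=0.
\]
It is \emph{almost harmonic} if this holds at all but at most eight vertices. Join two vertices of $\{\phi\neq0\}$ when their distance in $\Gamma$ is at most $2$. We call the resulting components the \emph{clusters} of $\phi$.

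\begin{lemma}\label{small}
There are constants $0<\gamma_1<1/4$ and $C_1$ such that, if $C_0$ is large, the following holds with high probability. If $\phi$ is almost harmonic and is nonzero at no more than $\gamma_1n$ vertices, then every cluster of $\phi$ has fewer than $C_1(\log n)/K$ vertices.
\end{lemma}

\begin{proof}
Fix a possible cluster $S$ of size $s\leq\gamma_1n$, together with nonzero values of $\phi$ on $S$. If $\gamma_1\leq\alpha/8$ and $K\geq8/\alpha$, then (E3) gives $|\NN(S)\setminus S|\geq\frac\alpha8\min(n,Ks)$.

At $x\in\NN(S)\setminus S$, harmonicity says that $\sum_{y\in S,\,y\sim x}t_{xy}\phi(y)=0$. These events are independent, and each has probability at most $\max(u,1-u)$. So the probability that at most eight of them fail is $O(e^{-c_1\min(n,Ks)})$, for a constant $c_1>0$.

A graph of maximum degree $d^2$ has at most $n(ed^2)^s$ connected sets of size $s$. So there are at most $n(epd^2)^s$ choices for $S$ and its values. This is at most $ne^{c_1Ks/2}$ when $C_0$ is large. With $C_1=4/c_1$, the sizes $s$ with $C_1\log n\leq Ks\leq n$ therefore contribute $O(1/n)$ in total.

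For the sizes with $Ks>n$, choose $\gamma_1$ so small that there are at most $e^{c_1n/2}$ functions with at most $\gamma_1n$ nonzero values. These sizes then contribute $O(e^{-c_1n/2})$.
\end{proof}

Call $\phi$ \emph{equidistributed} if, on each side, the frequency of every value is within $1/100$ of $1/p$.

\begin{lemma}\label{large}
If $C_0$ is large, then with high probability every almost harmonic function is either equidistributed or takes a single value at all but $\gamma_1n$ vertices.
\end{lemma}

\begin{proof}
Choose $\gamma\leq\gamma_1$ small, then $\delta$ much smaller than $\gamma$, and then $C_0$ large. If $\phi$ satisfies neither alternative, then it falls under one of the following two cases.

\smallskip
\emph{Case 1: $\phi$ is not equidistributed, and on neither side does one value have frequency at least $1-\gamma$.}
Each side contains two level sets of density at least $\gamma/p$. Choose in each a subset of density between $\delta$ and $2\delta$ in that side. Let $Y$ be the union of these subsets, so that $|Y|\leq4\delta n$. By (E1), all but $\delta n$ vertices have at least $\delta\alpha d/2$ edges to $Y$ along which $\phi$ changes.

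Condition on all edges that do not meet $Y$. The equations at the vertices outside $Y$ are then independent. By \eqref{LO}, $\phi$ is almost harmonic with probability at most
\[
(n+1)^8\big(1/p+\varrho^{\delta\alpha d/2}\big)^{(1-5\delta)n-8}\leq p^{-(1-6\delta)n}.
\]
By Hoeffding's inequality, at most $p^{(1-c_2)n}$ functions are not equidistributed, for a constant $c_2>0$ and large $n$. A union bound excludes this case if $\delta<c_2/7$.

\smallskip
\emph{Case 2: the type is \textup{(ii)} and, after adding a constant, $\phi$ is nonzero on a fraction at most $\gamma$ of one side $V_j$ and on a fraction greater than $\gamma$ of the opposite side $V_i$.}
Let $a_x\in\F_p$ be the degree of $x\in V_i$ in $\Gamma_u$, reduced modulo $p$. These variables are independent. By \eqref{LO}, with high probability at most $(1/p+\delta)|V_i|$ of them vanish. We restrict to this event.

Fix a set of at most eight exceptional vertices, and fix the restriction of $\phi$ to $V_j$. There are at most $(n+1)^8e^{h(\gamma)n}$ choices, where $h(\gamma)\to0$ as $\gamma\to0$. Let $S=\{y\in V_j:\phi(y)\neq0\}$, and fix $Y\subseteq V_j\setminus S$ of density between $\delta$ and $2\delta$.

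Condition on the edges meeting $S$. This determines $b_x=\sum_{y\in S,\,y\sim x}t_{xy}\phi(y)$ for $x\in V_i$, and harmonicity at $x$ reads $a_x\phi(x)=b_x$. Hence the number of possibilities for the pair $\big((a_x)_x,\phi|_{V_i}\big)$ is at most $p^{(1+1/p+\delta)|V_i|+8}$. Fix one of them.

At $y\in V_j\setminus(S\cup Y)$, harmonicity reads $\sum_{x\sim y}t_{xy}\phi(x)=0$, which involves only the edges at $y$. By (E1) and \eqref{LO}, the equations at the nonexceptional such $y$ all hold with probability at most $p^{-(1-\gamma-4\delta)|V_j|}$.

Now condition on all edges that do not meet $Y$. The degrees of the vertices in $V_i$ are still independent. By (E1) and \eqref{LO}, they take the prescribed values with probability at most $p^{-(1-\delta)|V_i|}$. The total probability of this case is therefore at most
\[
(n+1)^8\,e^{h(\gamma)n}\,p^{\,8+(1/p+2\delta)|V_i|-(1-\gamma-4\delta)|V_j|}+o(1).
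\]
We have $|V_i|\leq|V_j|/\alpha$, $|V_j|\geq\alpha n/2$ and $p\alpha>1$. So this tends to $0$ when $\gamma$ and $\delta$ are small.
\end{proof}

\subsection{Reduction to a rank-one model}

The vertex set of $\Gamma_u^*$ is random, so we expose part of the graph first. Put $\kappa=\min(u,1-u)$. Independently label each edge \emph{free} with probability $\kappa$, \emph{open} with probability $u-\kappa/2$, and \emph{closed} otherwise. Keep all open edges, and keep each free edge with probability $1/2$. The result has the law of $\Gamma_u$.

Let $U$ be the vertex set of the largest component formed by the open edges. Let $I$ be the set of free edges with both ends in $U$, and let $\pi$ be uniform on $I$.

\begin{lemma}\label{core}
If $C_0$ is large, then with high probability $|U|\geq0.99n$, $|I|\geq\kappa|E|/2$, and every $\phi:V\to\F_p$ has the following property. The fraction of edges along which $\phi$ changes is the same in $I$ as in $E$, up to an error of at most $1/100$.
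\end{lemma}

\begin{proof}
Let $0<\delta<1/100$ be a small constant. If $|U|<(1-\delta)n$, then there is a set $S$ with $\delta n\leq|S|\leq(1-\delta)n$ that no open edge leaves. Let $\sigma_1,\sigma_2$ be the densities of such a set in the two sides. The number $\sigma_1(1-\sigma_2)+\sigma_2(1-\sigma_1)$ is at least $|\sigma_1-\sigma_2|$, and at least $\min(\sigma_i,1-\sigma_i)$ for each $i$. So it is at least $\delta$. By (E2), at least $\delta|E|/2$ edges leave $S$. Since $|E|\geq\alpha dn/2$, a union bound over the $2^n$ sets shows that $|U|\geq(1-\delta)n$ with high probability. In that case at most $2\delta|E|/\alpha$ edges fail to lie inside $U$.

For a fixed $F\subseteq E$, the number of free edges in $F$ is within $\delta|E|$ of $\kappa|F|$, except with probability at most $2e^{-2\delta^2|E|}$. For large $d$ we can apply this simultaneously to $F=E$ and to the sets of edges along which each of the $p^n$ functions changes. Taking $\delta$ small gives the lemma.
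\end{proof}

\begin{proof}[Proof of Theorem~\ref{expanders}]
Condition on the labels and on all $t_e$ with $e\notin I$. There is a set of conditionings, of probability $1-o(1)$, on which the conclusion of Lemma~\ref{core} holds, and on which those of Lemmas~\ref{small} and~\ref{large} hold with conditional probability uniformly tending to $1$. It suffices to prove the theorem along an arbitrary sequence of such conditionings.

Let $W$ be the vertex set of $\Gamma_u^*$, which contains $U$. The edges of $I$ lie inside $U$, and $U$ is connected by open edges. So $W$ is determined by the conditioning, and it is connected by kept edges outside $I$. Delete the coordinate of a root $o\in U$. The reduced Laplacian of $\Gamma_u^*$ is then a rank-one model
\[
H=A+\sum_{e\in I}t_ev_ev_e^T
\]
with $\eps=1/2$, and its cokernel over $\Z_p$ is $(S_{\Gamma_u^*})_p$. Condition \eqref{distinct} holds because $\Gamma$ is simple and $|I|\to\infty$.

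We check the hypothesis of Corollary~\ref{flat} for all $y\in I^4$ at once. A nonzero $\phi\in\HH(y)$ defines a nonconstant function on $W$ that vanishes at $o$. Subtract its most frequent value, extend it by zero to $V$, and call the result $\phi$ again. With full incidence vectors, we have
\begin{equation}\label{flow}
\sum_{e\in E}t_e(v_e^T\phi)\,v_e\in\operatorname{span}(v_{y_1},\dots,v_{y_4}).
\end{equation}
The equation at $o$ follows from the others, because the entries of each $v_e$ sum to zero. In particular, $\phi$ is almost harmonic.

Suppose that $\phi$ takes a single value at all but $\gamma_1n$ vertices. This value is the most frequent one on $W$, so it is $0$. By Lemma~\ref{small}, every cluster has size less than $s_0=C_1(\log n)/K$. Since $\phi\neq0$, we have $s_0>1$.

Let $F$ consist of $y_1,\dots,y_4$ and all edges that meet $\{\phi\neq0\}$. On a path or cycle all of whose edges meet $\{\phi\neq0\}$, the nonzero vertices lie in one cluster. Such a path or cycle has fewer than $2s_0$ edges. Thus every cycle in $F$ has length less than $8s_0+4<12s_0$. If $C_0\geq12C_1$, the girth hypothesis shows that $F$ is a forest, so its incidence vectors are linearly independent over $\F_p$. Now \eqref{flow} shows that $\phi$ does not change along any kept edge outside $I$. Then $\phi$ is constant on $W$, a contradiction.

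By Lemma~\ref{large}, $\phi$ is therefore equidistributed. By (E2), the fraction of edges of $\Gamma$ along which it changes is within $1/100+pK^{-1/2}$ of $1-1/p$. For large $K$, Lemma~\ref{core} gives
\[
\big|\pi(\supp\phi)-(1-1/p)\big|\leq\frac3{100}<\frac1{32}=\frac\eps{16}.
\]
So Corollary~\ref{flat} and Theorem~\ref{main} apply.

It remains to find $\theta_n$ when $p=2$. In type (ii), let $w$ be the indicator of the side that does not contain $o$. Then $v_e^Tw=1$ for every edge $e$ in $W$. Since $A$ is a sum of matrices $v_ev_e^T$, we also have $Aw=\diag(A)$. So $\theta_n=1$.

In type (i), (E2) shows that every $w:V\to\F_2$ is constant along a fraction at least $\frac12-2K^{-1/2}$ of the edges. By Lemma~\ref{core}, $\pi\{e:v_e^Tw=0\}\geq1/4$. So $\theta_n=0$.
\end{proof}

\section{Technical lemmas}\label{sec:tech}

\subsection{Pinning}

\begin{proof}[Proof of Lemma~\ref{pin}]
Let $z,w_1,w_2,\dots$ be independent with law $\pi$. For fixed $w_1,w_2,\dots$, consider the conditional entropy of $g(z,w_{j+1})$ given $g(z,w_1),\dots,g(z,w_j)$. Let $h_j$ be its average over the $w_i$. Conditioning reduces entropy and the $w_i$ are exchangeable, so $\log|R|\geq h_0\geq h_1\geq\dots\geq0$. For any integer $J\geq1$, there is therefore $j\leq(J-1)k$ with $h_j-h_{j+k}\leq(\log|R|)/J$.

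Partition the sites $z$ according to the vector $(g(z,w_1),\dots,g(z,w_j))$, and put $x_a=w_{j+a}$. By the chain rule, the expected relative entropy of the joint law in the definition of $\Delta$, with respect to the product of its marginals, is
\[
\sum_{a=0}^{k-1}(h_j-h_{j+a})\leq\frac{k\log|R|}{J}.
\]
Pinsker's and Jensen's inequalities give $\E\,\Delta\leq(k\log|R|/2J)^{1/2}$. Choose $J$ to make this at most $\delta$. Then fix values of $w_1,\dots,w_j$ for which the same bound holds, and take $L=|R|^{Jk}$.
\end{proof}

\subsection{Moments and parity}

The \emph{$\mu$-moment} of a random group is its expected number of surjections onto $G_\mu$. We use three results from the literature.
\begin{itemize}
\item The $\mu$-moment of $\PS$ is $p^{n(\mu)}$ \cite[Theorem 11]{CKLPW}.
\item Suppose that the $\mu$-moments of a sequence of random finite $\Z/p^m\Z$-modules tend to $p^{n(\mu)}$ whenever $\mu_1\leq m$. Then their laws converge to the reduction of $\PS$ modulo $p^m$. This follows from the first result and \cite[Theorem 8.3]{Wood}.
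\item The $\mu$-moments of both $P^+$ and $P^-$ are $2^{n(\mu)+l(\mu)}$ \cite[Theorem 1.10]{FKSW}.
\end{itemize}
The last moments do not determine a distribution, but they do once the parity of the rank is fixed. For odd rank, a statement of this kind is used in \cite{Mes}. The argument with an entire function below is in the spirit of Heath-Brown's treatment of Selmer ranks \cite{HB}.

\begin{lemma}\label{unique}
Let $p=2$. Let $\nu_1,\nu_2$ be probability measures on the partitions with $\la_1\leq m$, supported on the same parity of $l(\la)$. Suppose that both have $\mu$-moment $2^{n(\mu)+l(\mu)}$ whenever $\mu_1\leq m$. Then $\nu_1=\nu_2$.
\end{lemma}

\begin{proof}
The two measures give the same mean to $|\Hom(G_\la,G_\mu)|=2^{\sum_i\la_i'\mu_i'}$. Fix $\mu_2'\geq\dots\geq\mu_m'\geq0$, and put
\[
c_r=\sum_{l(\la)=r}(\nu_1-\nu_2)(\la)\,2^{\sum_{i\geq2}\la_i'\mu_i'},\qquad f(z)=\sum_{r\geq0}c_rz^r.
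\]
The $(1^r)$-moment gives $\nu_i(l(\la)=r)\leq2^{r(r+1)/2}/|\mathrm{GL}_r(\F_2)|$. Hence $|c_r|\leq2^{-r^2/2+O(r+1)}$. So $f$ is entire, and $|f(z)|\leq2^{J^2/2+O(J)}$ on the circle $|z|=2^J$.

Varying $\mu_1'$ shows that $f(2^j)=0$ for all integers $j\geq\mu_2'$. The function $f$ is even or odd, so also $f(-2^j)=0$. If $f$ were not identically zero, Jensen's formula would give $\max_{|z|=2^J}|f(z)|\geq2^{J^2-O(J)}$. Thus every $c_r$ vanishes.

Now fix $r$. On the finite set of $\la$ with $l(\la)=r$ and $\la_1\leq m$, the signed measure $\nu_1-\nu_2$ annihilates every monomial in the functions $2^{\la_2'+\dots+\la_i'}$, $2\leq i\leq m$. These functions separate the points of the set, so $\nu_1=\nu_2$ on it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{diagonal}]
It suffices to treat an arbitrary sequence of diagonals $(d_a)$ of one of the two kinds, with $k$ of fixed parity. Let $G=G_\mu$ with $\mu_1\leq m$. Put $\widehat G=\Hom(G,\mathbb Q/\Z)$ and $D=G\times\widehat G$. For $w=(F,\xi)$ and $w'=(F',\xi')$ in $D$, define
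\[
\omega(w)=\xi(F),\qquad\langle w,w'\rangle=\xi(F')+\xi'(F).
\]
This pairing is symmetric and perfect.

The surjections $\cok M\to G$ correspond to the tuples $(F_a)\in G^k$ that generate $G$ and satisfy $\sum_bM_{ab}F_b=0$ for all $a$. Detect these equations by characters, and average over the off-diagonal entries. This gives
\begin{equation}\label{moment}
\E|\Sur(\cok M,G)|=|G|^{-k}\sum_{(w_a)}\prod_{a=1}^ke^{2\pi id_a\omega(w_a)}.
\end{equation}
The sum is over the tuples in $D^k$ whose first components generate $G$ and which satisfy $\langle w_a,w_b\rangle=0$ for $a\neq b$.

For such a tuple, let $U$ be the subgroup generated by the values that occur at least twice. Then $U\subseteq U^\perp$, so $|U|\leq|G|$. Every $w_a$ lies in $U^\perp$, and all but at most $|D|$ of the $w_a$ lie in $U$. The tuples with $|U|<|G|$ therefore number $O(k^{|D|}(|G|/p)^k)$, which is negligible.

If $|U|=|G|$, then $U=U^\perp$ contains every $w_a$ and projects bijectively onto $G$. So $U$ is the graph of a skew-symmetric bilinear form $G\times G\to\mathbb Q/\Z$. Conversely, for each such $U$, all but $o(|G|^k)$ of the tuples in $U^k$ arise in this way. Hence \eqref{moment} equals
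\[
\sum_U\prod_{a=1}^k\E_{w\in U}\,e^{2\pi id_a\omega(w)}+o(1).
\]

On $U$ the function $\omega$ is additive, and $2\omega=0$. It vanishes exactly when the form is alternating, which is automatic for odd $p$. So the product is $1$ if the form is alternating or if $p=2$ and all $d_a$ are even. Otherwise it is $0$. There are $p^{n(\mu)}$ alternating forms on $G$. For $p=2$ there are $2^{n(\mu)+l(\mu)}$ skew-symmetric forms.

In case (1) the moments thus tend to $p^{n(\mu)}$, and Wood's theorem applies.

In case (2) they tend to $2^{n(\mu)+l(\mu)}$. The matrix $M$ is alternating modulo $2$, so $\cok M$ has rank congruent to $k$ modulo $2$. The mean of $|\Hom(\cok M,\Z/2\Z)|$ is bounded, so the laws are tight. Since $|\Hom(\cdot,G)|^2=|\Hom(\cdot,G^2)|$ also has bounded mean, the moments pass to every subsequential limit. Lemma~\ref{unique} identifies each such limit with the reduction of $P^+$ or $P^-$, according to the parity of $k$.

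In both cases the limit is a probability measure on a countable set, so the convergence holds in total variation.
\end{proof}

\end{document}
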